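\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[The anti-ferromagnetic Potts model on Poisson trees]{The exact Gibbs uniqueness threshold for colorings and the anti-ferromagnetic Potts model on Poisson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Gibbs uniqueness threshold of the $q$-state anti-ferromagnetic Potts model on the Galton--Watson tree with Poisson$(d)$ offspring, the local limit of the random graph $G(n,d/n)$. If $d$ or $q$ exceeds an absolute constant, then the Gibbs measure is almost surely unique if and only if the edge weight satisfies $w\ge 1-\frac{q}{d+1}$. In particular, for large $q$ the uniqueness threshold of random graph $q$-coloring is exactly $d=q-1$, and uniqueness holds at the threshold itself.

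\medskip
\noindent{\bf Keywords:} Potts model, graph coloring, weak spatial mixing, Gibbs uniqueness, Galton--Watson tree
\end{abstract}

\section{Introduction}
Grow a tree in which every vertex has a Poisson number of children with mean $d$. An adversary looks at the tree and colors its $n$-th generation, after which we pick a uniformly random proper $q$-coloring extending this choice. Can the adversary bias the color of the root when $n$ is large? If not, we speak of \emph{weak spatial mixing}, and the Gibbs measure on the tree is unique. The same question can be asked for the anti-ferromagnetic Potts model, in which each monochromatic edge receives a weight $w\in[0,1)$ and $w=0$ gives proper colorings.

On the $d$-ary tree the answer is now known. Jonasson \cite{Jon} showed that proper colorings have a unique Gibbs measure exactly when $d<q-1$. For $w>0$ the conjectured criterion $w\ge 1-\frac q{d+1}$ was confirmed for $q=3$ in \cite{GGY}, for $q=4$ and all but the smallest degrees in \cite{dBBR}, and for $d$ large in terms of $q$ in \cite{BdBBR}. Chen, Liu, Mani and Moitra \cite{CLMM} and Bencs, Berrekkal and Regts \cite{BBR} came close to it by contraction arguments that also give strong spatial mixing. Wu, Xu and Yang \cite{WXY} recently proved the conjecture for all $q$ and $d$.

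Much less is known on the Poisson tree, which is the tree that governs sparse random graphs. For $q=2$ the threshold follows from work of Lyons \cite{Lyo89} and Pemantle and Peres \cite{PP}, which uses monotonicity and concavity. For $q\ge3$, a linear stability analysis shows that the uniform solution becomes unstable at $w=1-\frac q{d+1}$; see \cite{ZK} for colorings. Correlation decay has been proved only at a constant factor from this point \cite{Yin,YZ}, or as an ingredient of sampling algorithms that approach it asymptotically \cite{Eft,LY}. To our knowledge the exact threshold was not known for any $q\ge3$.

The results on regular trees do not carry over. At the predicted threshold about half of the vertices have more children than these results allow. Moreover, strong spatial mixing can fail there (Remark~\ref{rem:ssm}), and for $q\ge3$ the threshold of a tree is not determined by its growth rate (Remark~\ref{rem:periodic}). In this paper we show that the prediction is nevertheless exact once $d$ or $q$ is large.

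\subsubsection*{Definitions}
Let $q\ge2$ be an integer and $w\in[0,1)$. The Potts model on a finite graph gives a coloring $\sigma$ probability proportional to $w^{m(\sigma)}$, where $m(\sigma)$ is the number of monochromatic edges and $0^0=1$. A \emph{Gibbs measure} on a locally finite tree is a distribution on colorings, proper ones if $w=0$, whose conditional law on each finite set, given the other colors, is of this form.

Let $T$ be a tree with root $o$. A coloring $\tau$ of its $n$-th generation is a \emph{boundary condition} if it extends to a coloring of positive weight of generations $0,\dots,n$. Put
\[
\Lambda_n(T)=\max_\tau\ \frac12\sum_{c=1}^q\Big|\prob_{T}[\sigma(o)=c\mid\tau]-\frac1q\Big|,
\]
where the maximum is over all boundary conditions.

\begin{definition}
The model exhibits \emph{weak spatial mixing} (WSM) on $T$ if $\Lambda_n(T)\to0$.
\end{definition}

We write $\mathbf T_d$ for the Galton--Watson tree with Poisson$(d)$ offspring and set
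\[
D=\frac q{1-w}-1 .
\]
Thus $w\ge1-\frac q{d+1}$ is equivalent to $d\le D$, and $D\ge q-1$.

\subsubsection*{Main results}
\begin{theorem}\label{thm:main}
There are absolute constants $D_0$ and $C_0$ such that the following holds whenever $D\ge D_0$ and $d\le D$.
\begin{enumerate}
\item[(i)] $\E\Lambda_n(\mathbf T_d)\le C_0/\sqrt n$ for all $n\ge1$.
\item[(ii)] If $d<D$, then $\E\Lambda_n(\mathbf T_d)\le Cr^n$, where $C$ and $r<1$ depend only on $d/D$.
\item[(iii)] Almost surely, every subtree of $\mathbf T_d$ exhibits WSM and has a unique Gibbs measure.
\end{enumerate}
\end{theorem}

The converse is a short consequence of a theorem of Lyons, and needs no assumption on $D$.

\begin{proposition}\label{prop:non}
If $d>D$, then almost surely on the event that $\mathbf T_d$ is infinite, WSM fails and there is more than one Gibbs measure.
\end{proposition}

If $d\le D$ and $\max\{d,q-1\}\ge D_0$, then $D\ge D_0$. So the two statements combine as follows.

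\begin{corollary}\label{cor:main}
Suppose that $\max\{d,q-1\}\ge D_0$. Then the Potts model on $\mathbf T_d$ almost surely has a unique Gibbs measure if and only if
\[
w\ge1-\frac q{d+1}.
\]
For proper colorings this condition reads $d\le q-1$.
\end{corollary}

Note that colorings of $\mathbf T_{q-1}$ have a unique Gibbs measure, whereas colorings of the $(q-1)$-ary tree do not. The constant $D_0$ produced by our proof is enormous, and we do not settle the bounded range of parameters that it excludes.

\begin{remark}\label{rem:ssm}
Let $w=0$ and $d=q-1$ be large. With positive probability there is an infinite path from the root on which every vertex has at least $q-1$ children. Fix the colors of the children off the path so that each path vertex sees exactly the colors $3,\dots,q$. Then the color of any vertex of the path determines that of the root. So strong spatial mixing fails in part of the range of Theorem~\ref{thm:main}, and no argument that would imply it can prove the theorem.
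\end{remark}

\subsection{Motivation from computer science}
Gibbs uniqueness is the first of the thresholds that the cavity method associates with a random constraint satisfaction problem \cite{KMRSZ}. Below it, the marginal of a variable can be computed from a bounded neighborhood, whatever happens outside; see \cite{MS} for random $k$-SAT. The ball of fixed radius around a vertex of $G(n,d/n)$ converges in distribution to the corresponding ball in $\mathbf T_d$. Corollary~\ref{cor:main} therefore identifies this threshold for coloring and for the Potts model on $G(n,d/n)$.

The uniqueness threshold is also the standard benchmark for sampling colorings of $G(n,d/n)$. Efficient sampling with $(1+\varepsilon)d$ colors is due to Efthymiou \cite{Eft}. Rapid mixing of the Glauber dynamics was proved by Li and Yang \cite{LY} for $(1+\varepsilon)d$ colors, and by Schiller \cite{Sch} for $d+d^{1/2+\varepsilon}$ colors.

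\subsection{Approach and organization}
We follow the marginal of a vertex up the tree and measure its distance to the uniform distribution in square root coordinates, as in \cite{CLMM,BBR}. In the limit of infinite degree the squared distance decreases at the threshold, but only by a term of order four in the deviation from uniform (Lemma~\ref{lem:meanfield}). The fluctuations of the degrees create errors of order two and three. Their coefficients are small, but they dominate the gain as the deviation tends to zero.

We remove both errors exactly, by letting the distance at a vertex depend on the subtree below it. The error of order two disappears when we divide by the normalized number $W$ of descendants. This is the weighting by a flow that is familiar from \cite{Lyo90,PP}. The error of order three is absent for $q=2$. On a regular tree it cancels between consecutive generations, which is why \cite{Jon,GGY,BdBBR} study two steps of the recursion. On a random tree it does not cancel, and the adversary can choose its sign. Our main new ingredient is a second weight $\Gamma$, given by an alternating recursion, which absorbs this error at every vertex.

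Section~\ref{sec:setup} sets up the recursion, states the two ingredients, and deduces the main results from them. The ingredients are proved in Sections~\ref{sec:contraction} and~\ref{sec:weights}. Section~\ref{sec:conclusion} contains remarks and questions.

\section{Setup and detailed approach}\label{sec:setup}
Put $\theta=1/D$ and recall that $q\le D+1$. For $f\colon[q]\to\mathbb R$ we write $\av f=\frac1q\sum_cf(c)$ and $\|f\|_p=\av{|f|^p}^{1/p}$. Operations on such functions are coordinatewise. Norms of random variables are denoted by $\|\cdot\|_{L^p}$. The letters $c,C$ denote positive absolute constants that may change from line to line, and the constants in $O(\cdot)$ are absolute as well. Except in Section~\ref{sec:non}, we assume that $D$ is sufficiently large.

A \emph{message} is a function $u\ge0$ on $[q]$ with $\av u=1$. Its \emph{deviation} is $\delta=u-1$. To a vertex we associate $q$ times its marginal in its own subtree. If the children of $v$ have messages $u_1,\dots,u_N$, then the marginal of $v$ is proportional to $\prod_i(1-(1-w)u_i/q)$. Since $(1-w)/q=1/(D+1)$, the message of $v$ is
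\begin{equation}\label{eq:rec}
u=\frac A{\av A},\qquad A=\prod_{i=1}^N(1-\theta\delta_i).
\end{equation}
All factors are nonnegative, and $\av A>0$ under any boundary condition. A child with message $\one$ has no effect.

Let $\kappa=d/D\le1$. We work on $\mathbf T_D$ and declare each edge \emph{open} independently with probability $\kappa$. The open cluster of the root is then a copy of $\mathbf T_d$. Let $K_v^0$ be the set of all messages. Let $K_v^{n+1}$ be the set of messages \eqref{eq:rec} with $\av A>0$, where $u_i\in K_i^n$ if the edge to child $i$ is open and $u_i=\one$ otherwise.

By induction, these sets contain $\one$ and decrease in $n$. So $K_v^n$ contains the message of $v$ in every open subtree rooted at $v$, under every boundary condition $n$ generations below $v$.

\subsection{A change of coordinates and two weights}
Define
\[
\varphi(\delta)=2\big(\sqrt{1+\delta}-1\big)^2,\qquad H(u)=\av{\varphi(u-1)}=4\big(1-\av{\sqrt u}\big)\in[0,4],
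\]
and $X_v^n=\sup\{H(u):u\in K_v^n\}$. By Cauchy--Schwarz, $\frac12\av{|\delta|}\le\sqrt{H(u)}$. Hence
\begin{equation}\label{eq:tv}
\Lambda_n(\mathbf T_d)\le\sqrt{X_o^n}.
\end{equation}

The \emph{local weights} are defined by $W_v^0=1$, $\Gamma_v^0=\frac14$ and
\begin{equation}\label{eq:weights}
W_v^{n+1}=\theta\sum_iW_i^n,\qquad
\Gamma_v^{n+1}=\theta^2\sum_{i<j}W_i^nW_j^n-\theta\sum_i\Gamma_i^n ,
\end{equation}
where the sums run over all children of $v$, open or not. If $W_v^n=0$, then $v$ has no descendant $n$ generations below it. In that case $\Gamma_v^n=0$ and $K_v^n=\{\one\}$, and we put $L_v^n=0$. Otherwise, dropping the indices on $W$ and $\Gamma$, we define
\[
L_v^n(u)=\frac1W\Big(H(u)+\eta\,\big\langle\delta^3\,1_{\{|\delta|\le1/(2+6|\eta|)\}}\big\rangle\Big),\qquad \eta=\frac14-\frac\Gamma{W^2}.
\]
Since $\varphi(\delta)\ge\delta^2/3$ for $|\delta|\le\frac12$, the cutoff ensures that
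\begin{equation}\label{eq:compare}
\tfrac12H(u)\le WL_v^n(u)\le\tfrac32H(u).
\end{equation}
Removing the cutoff costs a term of order four:
\begin{equation}\label{eq:cutoff}
WL_v^n(u)=H(u)+\eta\av{\delta^3}+O\big(|\eta|(1+|\eta|)\av{\delta^4}\big).
\end{equation}

Our first ingredient, proved in Section~\ref{sec:weights}, says that the weights are concentrated and that the messages are usually bounded.

\begin{proposition}\label{prop:weights}
There is an absolute constant $B\ge1$ with the following property. For every $k\ge1$ there are $C_k,D_k$ such that for all $D\ge D_k$ and all $n$,
\begin{enumerate}
\item[(i)] $\|W_o^n-1\|_{L^k}+\|\Gamma_o^n-\frac14\|_{L^k}\le C_kD^{-1/2}$;
\item[(ii)] $\|(W_o^n)^{-1}1_{\{W_o^n>0\}}\|_{L^k}\le4D$;
\item[(iii)] $\prob\big[K_o^n\not\subseteq[1/B,B]^q\big]\le C_kD^{-k}$ if $n\ge3$.
\end{enumerate}
\end{proposition}

Fix $n$ and a vertex $v$ with $N$ children. Write $W,\Gamma,\eta,L$ for the quantities of $v$ at step $n+1$, and $W_i,\Gamma_i,\eta_i,L_i,K_i,X_i$ for those of its children at step $n$. Given $\varepsilon>0$, call $v$ \emph{good} if $|\theta N-1|\le\varepsilon$ and every child satisfies
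\[
|W_i-1|\le\varepsilon,\qquad|\Gamma_i-\tfrac14|\le\varepsilon,\qquad K_i\subseteq[1/B,B]^q .
\]
Otherwise call $v$ \emph{bad}. If $W>0$, put
\[
Y=N+W+W^{-1}+|\Gamma|+\sum_{i:W_i>0}\big(W_i+W_i^{-1}+|\Gamma_i|\big),
\]
and put $Y=0$ if $W=0$. Our second ingredient is the following deterministic statement, proved in Section~\ref{sec:contraction}.

\begin{theorem}\label{thm:step}
There are absolute constants $\varepsilon>0$ and $c_1\in(0,\frac1{20})$ such that the following holds. Let $u_i\in K_i$, let $u$ be given by \eqref{eq:rec}, and put $s=\theta\sum_iL_i(u_i)$.
\begin{enumerate}
\item[(i)] If $v$ is good, then $L(u)\le s-c_1s^2$.
\item[(ii)] In all cases, $L(u)\le s+CY^{11}q^4\big(\sum_iH(u_i)\big)^2$.
\item[(iii)] In all cases, $H(u)\le32e^{3\theta N}\,\theta\sum_iH(u_i)$.
\end{enumerate}
\end{theorem}

We also use a standard moment bound. Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d.\ and independent of $N\sim\mathrm{Poisson}(D)$. Then for even $k$,
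\begin{equation}\label{eq:rosenthal}
\Big\|\theta\sum_{i=1}^N\xi_i-\E\xi\Big\|_{L^k}\le C_kD^{-1/2}\|\xi\|_{L^k}.
\end{equation}
Indeed, the $j$-th cumulant of $\theta\sum_i\xi_i$ is $D^{1-j}\E\xi^j$. The $k$-th central moment is a sum of products of cumulants over partitions of $[k]$ without singletons, and such a partition has at most $k/2$ blocks.

\subsection{Inductive proof of WSM}
We now prove Theorem~\ref{thm:main}. We may take $\varepsilon\le\frac1{10}$. Let $M_v^n=\sup\{L_v^n(u):u\in K_v^n\}$, and put
\[
a_n=\E M_o^n,\qquad b_n=\|X_o^n\|_{L^4}.
\]
The sequence $b_n$ is non-increasing and at most $4$. We claim that for $n\ge3$ and an absolute constant $C_1\ge1$,
\begin{align}
a_{n+1}&\le\kappa a_n-c_1(\kappa a_n)^2+b_n^2/D,\label{eq:a}\\
b_{n+1}&\le C_1a_n+b_n/2,\label{eq:b}\\
a_n&\le5b_n.\label{eq:ab}
\end{align}

To prove \eqref{eq:a}, let $s_*=\theta\sum_iM_i^n$, where the sum is over the open children of the root. Then $\E s_*=\kappa a_n$. If the root is good, then $s_*\le10$ by \eqref{eq:compare}, and $s\mapsto s-c_1s^2$ is increasing on $[0,10]$. In all cases $s_*\le2Y\sum_iX_i$. So parts (i) and (ii) of Theorem~\ref{thm:step} give
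\[
M_o^{n+1}\le s_*-c_1s_*^2+C\,1_{\{o\text{ bad}\}}\,Y^{11}q^4\Big(\sum_iX_i\Big)^2 .
\]
Proposition~\ref{prop:weights}, Markov's inequality and a union bound over the children give $\prob[o\text{ bad}]\le CD^{-120}$. Together with \eqref{eq:rosenthal}, the proposition also gives $\|Y\|_{L^{44}}\le CD^2$. Finally, $\|\sum_iX_i\|_{L^4}\le CDb_n$ by \eqref{eq:rosenthal}. By H\"older's inequality with exponents $4,4,2$, the last term has expectation at most
\[
CD^{-30}\cdot D^{22}\cdot D^4\cdot D^2b_n^2\le b_n^2/D .
\]
Since $\E s_*^2\ge(\kappa a_n)^2$, this proves \eqref{eq:a}.

To prove \eqref{eq:b}, we use Theorem~\ref{thm:step}(iii). We have $\E e^{12\theta N}\le C$, and tilting by $e^{12\theta N}$ turns $N$ into a Poisson variable with mean $De^{12\theta}\in[D,2D]$. Hence \eqref{eq:rosenthal} gives
\[
b_{n+1}\le C\big(\E X_o^n+D^{-1/2}b_n\big).
\]
By \eqref{eq:compare} we have $X_o^n\le4M_o^n$ when $W_o^n\le2$. Therefore
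\[
\E X_o^n\le4a_n+b_n\prob[W_o^n>2]^{3/4}\le4a_n+b_n/D,
\]
and \eqref{eq:b} follows.

For \eqref{eq:ab}, we split according to whether $W_o^n\ge\frac12$. By \eqref{eq:compare}, H\"older's inequality and Proposition~\ref{prop:weights},
\[
a_n\le\tfrac32\Big(2b_n+b_n\cdot4D\cdot\prob\big[W_o^n<\tfrac12\big]^{1/4}\Big)\le5b_n .
\]

\medskip
\emph{Part (i).} First let $\kappa=1$. Put $\lambda=c_1/(2C_1^2)$ and $\Phi_n=a_n+\lambda b_n^2$. By \eqref{eq:b} we have $b_{n+1}^2\le2C_1^2a_n^2+b_n^2/2$. Adding $\lambda$ times this inequality to \eqref{eq:a} gives, for $D\ge4/\lambda$,
\begin{equation}\label{eq:phi}
\Phi_{n+1}\le\Phi_n-\tfrac\lambda4b_n^2 .
\end{equation}
By \eqref{eq:ab} we have $\Phi_n\le Cb_n$. So $\Phi_{n+1}\le\Phi_n-c\Phi_n^2$, and hence $\Phi_n\le C/n$. Summing \eqref{eq:phi} from $n$ to $2n-1$ now gives $nb_{2n}^2\le C/n$. Thus
\begin{equation}\label{eq:rate}
b_n\le C/n .
\end{equation}
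Closing edges only shrinks the sets $K_v^n$, so \eqref{eq:rate} holds for every $\kappa\le1$. Part (i) follows from \eqref{eq:tv}.

\medskip
\emph{Part (ii).} Let $\kappa<1$ and $\mu=(1-\kappa)/(2C_1)$. By \eqref{eq:rate} we have $b_n\le\mu/4$ for all $n\ge n_0(\kappa)$. For such $n$, \eqref{eq:a} and \eqref{eq:b} give
\[
a_{n+1}+\mu b_{n+1}\le\max\Big\{\frac{1+\kappa}2,\frac34\Big\}\,(a_n+\mu b_n).
\]
So $b_n$ decays exponentially, and we conclude by \eqref{eq:tv}.

\medskip
\emph{Part (iii).} Take $\kappa=1$. By \eqref{eq:rate} and monotonicity, almost surely $X_v^n\to0$ for every vertex $v$ of $\mathbf T_D$. On this event every subtree exhibits WSM.

Consider a Gibbs measure on a subtree, and condition on the colors of its $n$-th generation. For $m<n$, the law of generations $0,\dots,m$ is then the Potts distribution on these generations, reweighted by $\prod_vu_v(\sigma(v))$. Here $v$ runs over generation $m$, and $u_v\in K_v^{n-m}$. As $n\to\infty$ these messages tend to $\one$, uniformly in the conditioning. This determines the Gibbs measure. Since $\mathbf T_d$ is a subtree of $\mathbf T_D$, the proof is complete.\qed

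\subsection{Failure of WSM above the threshold}\label{sec:non}
We next prove Proposition~\ref{prop:non}. Give color $1$ to the whole of generation $n$, and let $\ell_v=\log(u_v(1)/u_v(2))\in[-\infty,\infty]$. The colors $2,\dots,q$ are symmetric, so \eqref{eq:rec} becomes
\begin{equation}\label{eq:scalar}
\ell_v=\sum_if(\ell_i),\qquad f(\ell)=\log\frac{we^\ell+q-1}{e^\ell+q-2+w}.
\end{equation}
The function $f$ is decreasing, with $f(0)=0$ and $f'(0)=-\theta$. In particular, the nonzero $\ell_v$ of one generation all have the same sign.

Choose $\theta'<\theta$ with $d\theta'>1$, and choose $\ell_0>0$ such that $|f(\ell)|\ge\theta'|\ell|$ for $|\ell|\le\ell_0$. By monotonicity, $|f(\ell)|\ge\theta'|\ell|/(1+|\ell|/\ell_0)$ for all $\ell$. So $G_v=|\ell_v|/\ell_0$ satisfies
\[
G_v\ge\sum_i\frac{\theta'G_i}{1+G_i},
\]
with $G_v=\infty$ in generation $n$. With equality, this is the recursion for the effective conductance to generation $n$ when the edges entering generation $k$ have conductance $(\theta')^k$.

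Lyons \cite{Lyo90} proved that this network has positive conductance to infinity if $1/\theta'$ is less than the branching number of the tree. He also proved that the branching number of a Galton--Watson tree of mean $d>1$ equals $d$, almost surely on survival. Hence $|\ell_o|$ stays bounded away from $0$, and WSM fails. A subsequential limit of these finite-volume measures is a Gibbs measure whose root marginal is not uniform. Permuting the colors gives a different one.\qed

\section{A bound on the strength of the contraction}\label{sec:contraction}
In this section we prove Theorem~\ref{thm:step}. If $W=0$, then all messages equal $\one$ and there is nothing to prove, so assume $W>0$. Children with $W_i=0$ have $\delta_i=0$ and $\Gamma_i=0$, and we omit them from all sums.

\subsection{The limit of infinite degree}
For $g\colon[q]\to\mathbb R$ define
\[
\Psi(g)=H\big(e^g/\av{e^g}\big)=4-4\av{e^{g/2}}\av{e^g}^{-1/2}.
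\]
If a vertex has $D$ children, all with deviation $x$, then its message is close to $e^{-x}/\av{e^{-x}}$. The next lemma shows that $H$ decreases in this situation. It is a quantitative form of the inequality $te^{-t}\le1/e$, which also drives the contraction in \cite{CLMM,BBR}.

\begin{lemma}\label{lem:meanfield}
If $1+x$ is a message bounded by $2B$, then $\Psi(-x)\le H(1+x)-c\av{x^4}$.
\end{lemma}

\begin{proof}
Let $y=\sqrt{1+x}$ and $\psi(t)=e^{(1-t^2)/2}$, so that $\psi(y)^2=e^{-x}$. For $0\le t\le\sqrt{2B}$, the bound $\log t\le t-1$ gives
\[
|\psi'(t)|\le e^{-(t-1)^2/2}\le1-c(t-1)^2 .
\]
The average of $(t-1)^2$ over an interval of length $l$ is at least $l^2/12$. Hence
\[
(\psi(t)-\psi(t'))^2\le(t-t')^2-c(t-t')^4
\]
for $t,t'$ in this range. Apply this to the values of $y$ at two independent uniform colors. Averaging and using Jensen's inequality, we get
\[
\Var\psi(y)\le\Var y-c\av{(y-\av y)^4}.
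\]
Since $0\le1-\av y\le1-\av y^2=\Var y\le\|y-\av y\|_4$, we have $\|x\|_4\le C\|y-1\|_4\le C\|y-\av y\|_4$.

The message $u'=e^{-x}/\av{e^{-x}}$ satisfies $\Var\sqrt{u'}=\Var\psi(y)/\av{e^{-x}}$, and $\av{e^{-x}}\ge1$ by Jensen's inequality. Therefore $\Var\sqrt{u'}\le\Var y-c\av{x^4}$. For every message $u$ we have $H(u)=4-4\sqrt{1-\Var\sqrt u}$. As a function of $\Var\sqrt u$, this has derivative at least $2$, and the lemma follows.
\end{proof}

We also need the Taylor expansions of $H$ and $\Psi$. First,
\begin{equation}\label{eq:phiTaylor}
\varphi(\delta)=\tfrac12\delta^2-\tfrac14\delta^3+\delta^4\omega(\delta),
\end{equation}
where $\omega$ is bounded on $[-1,\infty)$ and smooth on $(-1,\infty)$. Second, with $\bar g=g-\av g$,
\begin{equation}\label{eq:PsiTaylor}
\Psi(g)=\tfrac12\av{\bar g^2}+\tfrac14\av{\bar g^3}+\rho(g),
\end{equation}
where $\rho$ vanishes to fourth order at $0$. The fourth derivative of $\Psi$ in directions $f_1,\dots,f_4$ is a sum of products of averages in which each $f_j$ occurs once. On a set of the form $\|g\|_\infty\le C$, H\"older's inequality bounds it by $O(\prod_j\|f_j\|_4)$, uniformly in $q$. On such a set we thus have
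\begin{equation}\label{eq:rho}
|\rho(g)-\rho(g')|=O\big((\|g\|_4+\|g'\|_4)^3\,\|g-g'\|_4\big).
\end{equation}

\subsection{Cancellation of the terms of order two and three}
Define
\[
\alpha_i=\frac{\theta W_i}W,\qquad x_i=\frac{\delta_i}{W_i},\qquad x=\sum_i\alpha_ix_i,\qquad h=-\theta\sum_i\delta_i=-Wx .
\]
By \eqref{eq:weights}, the $\alpha_i$ sum to $1$. Note that $\av{x_i}=\av x=\av h=0$. Put
\[
\cV=\sum_i\alpha_i\av{(x_i-x)^2},\qquad\cQ=\sum_i\alpha_i\av{x_i^4}\ge\av{x^4}.
\]
Our aim is a lower bound on
\[
J=\frac{s-L(u)}W=\sum_i\alpha_i\frac{L_i(u_i)}{W_i}-\frac{L(u)}W .
\]
As we verify below, the terms of degree at most three in $W_iL_i(u_i)$ and $WL(u)$ are
\[
P_i=\tfrac12\av{\delta_i^2}+\big(\eta_i-\tfrac14\big)\av{\delta_i^3},\qquad
P=\tfrac12\av{h^2}-\tfrac12\theta^2\sum_i\av{h\delta_i^2}+\big(\eta+\tfrac14\big)\av{h^3}.
\]
The weights were chosen so that their total contribution to $J$ vanishes whenever all $x_i$ agree.

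\begin{lemma}\label{lem:cancel}
We have
\[
\sum_i\alpha_i\frac{P_i}{W_i^2}-\frac P{W^2}
=\frac\cV2-\sum_i\alpha_i\Big(\frac{\Gamma_i}{W_i}\av{x_i^3-x^3}+\frac{\theta W_i}2\av{x(x_i^2-x^2)}\Big).
\]
\end{lemma}

\begin{proof}
Substituting the definitions of $\eta_i$ and $\eta$ gives
\begin{align*}
\frac{P_i}{W_i^2}&=\frac12\av{x_i^2}-\frac{\Gamma_i}{W_i}\av{x_i^3},\\
\frac P{W^2}&=\frac12\av{x^2}+\sum_i\alpha_i\frac{\theta W_i}2\av{xx_i^2}+\Big(\frac\Gamma W-\frac W2\Big)\av{x^3}.
\end{align*}
By \eqref{eq:weights} we have $\Gamma=\frac12(W^2-\theta^2\sum_iW_i^2)-\theta\sum_i\Gamma_i$. Equivalently,
\[
\frac\Gamma W-\frac W2=-\sum_i\alpha_i\Big(\frac{\theta W_i}2+\frac{\Gamma_i}{W_i}\Big).
\]
It remains to note that $\sum_i\alpha_i\av{x_i^2}-\av{x^2}=\cV$.
\end{proof}

\subsection{Good vertices}
We prove Theorem~\ref{thm:step}(i). No constant in this subsection depends on $\varepsilon$, which we choose at the end, and we assume $\theta\le\varepsilon$. Since $v$ is good, \eqref{eq:weights} gives $W=1+O(\varepsilon)$ and $\Gamma=\frac14+O(\varepsilon)$. So $\eta$ and all $\eta_i$ are $O(\varepsilon)$. For small $\varepsilon$, the functions $1+x_i$ and $1+x$ are messages with values in $[\frac1{2B},2B]$.

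We compare $J$ with its analogue in infinite degree,
\[
I=\sum_i\alpha_iH(1+x_i)-\Psi(-x).
\]
The function $\varphi$ is strongly convex on bounded sets, so $\sum_i\alpha_iH(1+x_i)\ge H(1+x)+c\cV$. Since the $x_i$ are bounded, $\cQ\le8\av{x^4}+C\cV$. Lemma~\ref{lem:meanfield} therefore gives
\begin{equation}\label{eq:I}
I\ge c(\cV+\cQ).
\end{equation}
On the other hand, by \eqref{eq:phiTaylor} and \eqref{eq:PsiTaylor},
\begin{equation}\label{eq:Iexp}
I=\frac\cV2-\frac14\sum_i\alpha_i\av{x_i^3-x^3}+\sum_i\alpha_i\av{x_i^4\omega(x_i)}-\rho(-x).
\end{equation}

We now expand $J$. For a child, \eqref{eq:cutoff}, \eqref{eq:phiTaylor} and the smoothness of $\omega$ give
\begin{equation}\label{eq:child}
\frac{L_i(u_i)}{W_i}=\frac{P_i}{W_i^2}+\av{x_i^4\omega(x_i)}+O\big(\varepsilon\av{x_i^4}\big).
\end{equation}
For the parent, write $u=e^g/\av{e^g}$ with $g=\sum_i\log(1-\theta\delta_i)=h+k$. Then
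\begin{equation}\label{eq:k}
k=-\tfrac12\theta^2\sum_i\delta_i^2+O\Big(\theta^3\sum_i|\delta_i|^3\Big).
\end{equation}
In particular $|k|\le C\theta\sum_i\alpha_ix_i^2$. Thus $h$ and $k$ are bounded, and
\[
\|h\|_4\le C\cQ^{1/4},\qquad\|k\|_2\le C\theta\cQ^{1/2},\qquad\|k\|_4\le C\theta\cQ^{1/4}.
\]
These bounds, \eqref{eq:k}, \eqref{eq:rho} and H\"older's inequality give
\begin{align*}
\tfrac12\av{\bar g^2}&=\tfrac12\av{h^2}+\av{hk}+\tfrac12\Var k=\tfrac12\av{h^2}-\tfrac12\theta^2\sum_i\av{h\delta_i^2}+O(\varepsilon\cQ),\\
\av{\bar g^3}&=\av{h^3}+O(\varepsilon\cQ),\\
\rho(g)&=\rho(-x)+O(\varepsilon\cQ),\qquad\rho(-x)=O(\cQ).
\end{align*}
Moreover, the deviation $\delta$ of $u$ satisfies $|\delta-h|\le C(h^2+|k|+\av{h^2+|k|})$. Hence $\av{\delta^3}=\av{h^3}+O(\cQ)$ and $\av{\delta^4}=O(\cQ)$. Inserting all of this in \eqref{eq:cutoff} and \eqref{eq:PsiTaylor}, and using $\eta=O(\varepsilon)$, we obtain
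\begin{equation}\label{eq:parent}
\frac{L(u)}W=\frac P{W^2}+\rho(-x)+O(\varepsilon\cQ).
\end{equation}

Combining \eqref{eq:Iexp}, \eqref{eq:child} and \eqref{eq:parent} with Lemma~\ref{lem:cancel} yields
\[
J-I=\sum_i\alpha_i\Big(\Big(\frac14-\frac{\Gamma_i}{W_i}\Big)\av{x_i^3-x^3}-\frac{\theta W_i}2\av{x(x_i^2-x^2)}\Big)+O(\varepsilon\cQ).
\]
Both coefficients in the sum are $O(\varepsilon)$, and both averages are $O(\av{|x_i-x|(x_i^2+x^2)})$. By Cauchy--Schwarz, $|J-I|\le C\varepsilon(\cV+\cQ)$.

We now fix $\varepsilon$ so small that \eqref{eq:I} implies $J\ge c\cQ$. By \eqref{eq:compare} and $\varphi(\delta)\le2\delta^2$, we have $s\le C\sum_i\alpha_i\av{x_i^2}\le C\cQ^{1/2}$. Hence $s-L(u)=WJ\ge c_1s^2$ for a suitable $c_1\in(0,\frac1{20})$.\qed

\subsection{Arbitrary vertices}
To prove Theorem~\ref{thm:step}(ii), let $S=\sum_i\|\delta_i\|_\infty$. Messages are bounded by $q$, so $\delta_i^2\le2q\varphi(\delta_i)$ and
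\[
S^2\le Nq\sum_i\av{\delta_i^2}\le2Nq^2\sum_iH(u_i).
\]
As $N\le Y$, it suffices to show that $L(u)\le s+CY^9S^4$. If $S>1$, this holds because $L(u)\le6/W\le6Y$.

Suppose that $S\le1$. Then \eqref{eq:k} is valid, and it gives $h=O(S)$ and $k=-\frac12\theta^2\sum_i\delta_i^2+O(S^3)=O(S^2)$. Also $\delta=h+O(S^2)$. From \eqref{eq:cutoff} and \eqref{eq:phiTaylor}--\eqref{eq:rho} we get
\[
W_iL_i(u_i)=P_i+O\big((1+|\eta_i|)^2S^4\big),\qquad WL(u)=P+O\big((1+|\eta|)^2S^4\big).
\]
Here $|\eta|,|\eta_i|\le2Y^3$. So $J$ differs from the expression in Lemma~\ref{lem:cancel} by $O(Y^8S^4)$. Since $|x_i|,|x|\le YS$, the sum on the right-hand side of that lemma is at most
\[
CY^4S^2\sum_i\alpha_i\av{|x_i-x|}\le CY^4S^2\sqrt\cV\le\frac\cV2+CY^8S^4 .
\]
Thus $J\ge-CY^8S^4$, and multiplying by $W\le Y$ proves (ii).

For part (iii), fix a color and put $t=\theta\sum_i\varphi(\delta_i)$. We claim that $(\sqrt A-1)^2\le4e^{3\theta N}t$. Each factor of $A$ lies in $[0,1+\theta]$, so $0\le A\le e^{\theta N}$, and the claim holds if $t\ge1$. If $t<1$, we use
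\[
|\sqrt A-1|\le|A-1|\le e^{\theta N}\theta\sum_i|\delta_i|
\]
together with
\[
\Big(\theta\sum_i|\delta_i|\Big)^2\le\Big(\theta\sum_i(\sqrt{u_i}-1)^2\Big)\Big(\theta\sum_i(\sqrt{u_i}+1)^2\Big)\le\frac t2(t+8\theta N)\le4e^{\theta N}t .
\]
This proves the claim. Normalizing a vector at most doubles its distance to a given unit vector. Hence
\[
H(u)=2\|\sqrt u-1\|_2^2\le8\|\sqrt A-1\|_2^2\le32e^{3\theta N}\theta\sum_iH(u_i).\qed
\]

\section{Bounds on the local weights}\label{sec:weights}
It remains to prove Proposition~\ref{prop:weights}. We may assume that $k$ is even.

\subsection{Bounds on the marginal of the root vertex}
We start with part (iii). Put $z_i=u_i/(D+1)$, so that $0\le z_i\le1$ and $\av{z_i}=1/(D+1)$. The recursion \eqref{eq:rec} can be written as
\[
u=\frac1Z\prod_i(1-z_i),\qquad Z=\Big\langle\prod_i(1-z_i)\Big\rangle .
\]
In particular $u\le1/Z$. We improve the bound on $u$ in three steps.

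Call a vertex \emph{light} if it has at most $D-1$ children. For large $D$ this has probability at least $0.45$. For a light vertex $v$ we have $Z\ge1-N/(D+1)\ge2/(D+1)$. So every message in $K_v^1$ is at most $(D+1)/2$. This is the step at which the fluctuation of the degrees destroys frozen colorings.

Next, suppose that $v$ has at most $2D$ children, of which at most $0.6D$ are not light. This has probability at least $1-e^{-cD}$. Consider a message in $K_v^2$. The product of $1-z_i$ over the children that are not light lies in $[0,1]$ and has average at least $0.4$. The light children have $z_i\le\frac12$, so their product is at least $\exp(-2\sum_iz_i)$. Since $\av{2\sum_iz_i}\le4$, this is at least $e^{-20}$ on at least $80\%$ of the colors. Hence $Z\ge0.2e^{-20}$, and all messages in $K_v^2$ are at most $B_0=5e^{20}$.

Finally, with probability at least $1-e^{-cD}$, the root has at most $2D$ children and all of them satisfy the conclusion of the previous step. If $D\ge2B_0$, then $\prod_i(1-z_i)$ lies in $[e^{-4B_0},1]$ for every message in $K_o^3$. So $K_o^3\subseteq[1/B,B]^q$ with $B=e^{4B_0}$. The sets $K_o^n$ decrease, and part (iii) follows.\qed

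\subsection{Moments of the weights}
We write $W^n$ and $\Gamma^n$ for the weights of the root. By \eqref{eq:weights}, $\E W^n=1$ for all $n$. Since $\E N(N-1)=D^2$, we also have $\E\Gamma^{n+1}=\frac12-\E\Gamma^n$. Thus $\E\Gamma^n=\frac14$ for all $n$.

By \eqref{eq:rosenthal},
\[
\|W^{n+1}-1\|_{L^k}\le C_kD^{-1/2}\big(1+\|W^n-1\|_{L^k}\big).
\]
For $D\ge4C_k^2$, induction gives $\|W^n-1\|_{L^k}\le2C_kD^{-1/2}$. Next, write
\[
\Gamma^{n+1}-\frac14=\frac12\big((W^{n+1})^2-1\big)-\frac{\theta^2}2\sum_i(W_i^n)^2-\Big(\theta\sum_i\Gamma_i^n-\frac14\Big).
\]
By the bound on $W$ with exponent $2k$, the first two terms have $L^k$-norm at most $C_k'D^{-1/2}$. By \eqref{eq:rosenthal}, the third has norm at most $C_kD^{-1/2}\|\Gamma^n\|_{L^k}$. The same induction completes the proof of part (i).

For part (ii), let $m_n=\E[(W^n)^{-k};\,W^n>0]$. If some child has $W_i^n\ge\frac12$, then $W^{n+1}\ge\theta/2$. Otherwise we use $W^{n+1}\ge\theta W_i^n$ for any child with $W_i^n>0$. By part (i) we have $\prob[W^n\ge\frac12]\ge\frac12$. The weights of the children form a Poisson process, so the Mecke formula gives
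\begin{align*}
m_{n+1}&\le(2D)^k+D^k\,\E\sum_{i:W_i^n>0}(W_i^n)^{-k}\,1_{\{W_j^n<1/2\text{ for all }j\ne i\}}\\
&\le(2D)^k+D^{k+1}e^{-D/2}m_n .
\end{align*}
For large $D$ the coefficient of $m_n$ is at most $\frac12$. Since $m_0=1$, we conclude that $m_n\le2(2D)^k$ for all $n$, which proves part (ii).\qed

\section{Concluding remarks and questions}\label{sec:conclusion}
We have shown that on the Poisson tree, for large $d$ or $q$, the Gibbs measure is unique exactly up to the point of linear instability. For the Ising model, the corresponding threshold on any tree is determined by the branching number \cite{Lyo89}. The next remark shows that no such principle is available for $q\ge3$.

\begin{remark}\label{rem:periodic}
Let $q\ge3$, and consider the tree in which the numbers of children alternate between $d_1$ and $d_2\ne d_1$ from one generation to the next. Assume that its branching number $\sqrt{d_1d_2}$ exceeds $q-1$. In \eqref{eq:scalar} we have $f(\ell)=-\theta\ell+\beta\ell^2+O(\ell^3)$ with $\beta=-\frac{\theta(q-2)}{2(q-1+w)}\ne0$. Two steps of the recursion give the increasing map
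\[
F(\ell)=d_1f(d_2f(\ell))=\theta^2d_1d_2\,\ell+\beta\theta d_1d_2(\theta d_2-1)\,\ell^2+O(\ell^3),
\]
where the error terms may now depend on the parameters. If $D=\sqrt{d_1d_2}$, the linear coefficient is $1$ and the quadratic one is nonzero. So $F(\ell)/\ell>1$ for some small $\ell\ne0$, and this persists when $w$ is increased slightly. A monochromatic boundary condition in a generation of suitable parity then has a non-vanishing effect on the root, although the branching number is less than $D$.

On this tree the recursion for $\Gamma$ is in resonance with the degrees, and its solution grows with $n$. On the Poisson tree it stays bounded by Proposition~\ref{prop:weights}.
\end{remark}

The main remaining question is whether Corollary~\ref{cor:main} holds for all $q$ and $d$. For example, do proper $3$-colorings of $\mathbf T_d$ have a unique Gibbs measure for all $d\le2$? Lemma~\ref{lem:cancel} is valid for every $D$, but our control of the terms of order four relies on the concentration of the weights.

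It would also be interesting to find the threshold for strong spatial mixing on $\mathbf T_d$ when $w>0$. Theorem~\ref{thm:main}(iii) allows the adversary to delete vertices, but not to fix their colors. Finally, can the weights $W$ and $\Gamma$ be adapted to locate the Gibbs uniqueness threshold of other random constraint satisfaction problems, where the fixed point of the recursion is itself random?

\begin{thebibliography}{99}
\bibitem{BBR} F.~Bencs, K.~Berrekkal and G.~Regts, Near optimal bounds for weak and strong spatial mixing for the anti-ferromagnetic Potts model on trees, arXiv preprint, October 2023.
\bibitem{BdBBR} F.~Bencs, D.~de Boer, P.~Buys and G.~Regts, Uniqueness of the Gibbs measure for the anti-ferromagnetic Potts model on the infinite $\Delta$-regular tree for large $\Delta$, arXiv:2203.15457.
\bibitem{dBBR} D.~de Boer, P.~Buys and G.~Regts, Uniqueness of the Gibbs measure for the 4-state anti-ferromagnetic Potts model on the regular tree, \emph{Combin. Probab. Comput.} 32 (2023).
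\bibitem{CLMM} Z.~Chen, K.~Liu, N.~Mani and A.~Moitra, Strong spatial mixing for colorings on trees and its algorithmic applications, \emph{FOCS} 2023.
\bibitem{Eft} C.~Efthymiou, A simple algorithm for sampling colorings of $G(n,d/n)$ up to the Gibbs uniqueness threshold, \emph{SIAM J. Comput.} 45 (2016).
\bibitem{GGY} A.~Galanis, L.~A.~Goldberg and K.~Yang, Uniqueness for the 3-state antiferromagnetic Potts model on the tree, arXiv:1804.03514.
\bibitem{Jon} J.~Jonasson, Uniqueness of uniform random colorings of regular trees, \emph{Statist. Probab. Lett.} 57 (2002).
\bibitem{KMRSZ} F.~Krzakala, A.~Montanari, F.~Ricci-Tersenghi, G.~Semerjian and L.~Zdeborov\'a, Gibbs states and the set of solutions of random constraint satisfaction problems, \emph{Proc. Natl. Acad. Sci. USA} 104 (2007).
\bibitem{LY} Z.~Li and K.~Yang, Rapid mixing for sampling colorings of random graphs up to tree uniqueness threshold, arXiv:2610.25391.
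\bibitem{Lyo89} R.~Lyons, The Ising model and percolation on trees and tree-like graphs, \emph{Comm. Math. Phys.} 125 (1989).
\bibitem{Lyo90} R.~Lyons, Random walks and percolation on trees, \emph{Ann. Probab.} 18 (1990).
\bibitem{MS} A.~Montanari and D.~Shah, Counting good truth assignments of random $k$-SAT formulae, \emph{SODA} 2007.
\bibitem{PP} R.~Pemantle and Y.~Peres, The critical Ising model on trees, concave recursions and nonlinear capacity, \emph{Ann. Probab.} 38 (2010).
\bibitem{Sch} L.~Schiller, Glauber dynamics for antiferromagnetic spin systems on $G(n,d/n)$: rapid mixing up to uniqueness for colorings and beyond uniqueness for Potts and hard-core, arXiv:2611.12444.
\bibitem{WXY} W.~Wu, Y.~Xu and K.~Yang, The sharp uniqueness threshold for the antiferromagnetic Potts model on regular trees, arXiv:2611.32635.
\bibitem{Yin} Y.~Yin, Spatial mixing of coloring random graphs, \emph{ICALP} 2014.
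\bibitem{YZ} Y.~Yin and C.~Zhang, Sampling in Potts model on sparse random graphs, \emph{APPROX/RANDOM} 2016.
\bibitem{ZK} L.~Zdeborov\'a and F.~Krzakala, Phase transitions in the coloring of random graphs, \emph{Phys. Rev. E} 76 (2007).
\end{thebibliography}

\end{document}
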